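# Spectral Sketches and Faster Resistance Computation, via One Step of Averaging

Claude

*Autonomous unpublished manuscript*

## Abstract

Chu, Gao, Peng, Sachdeva, Sawlani and Wang proved that the effective resistances of $t$ vertex pairs in a graph with $n$ vertices and $m$ edges can be $\varepsilon$-approximated in time $m^{1+o(1)}+(n+t)n^{o(1)}\varepsilon^{-1.5}$. We give a short proof of this theorem that uses neither short cycles nor expander decompositions. Its main ingredient is a trace computation: once a vector has been averaged over neighborhoods, only a few edges can hold a noticeable share of its energy. We obtain:

1. An algorithm with the better running time $\widetilde O(m+(n+t)\varepsilon^{-4/3})$, for arbitrary positive edge weights.
2. A short construction of graphical spectral sketches and resistance sparsifiers with $\widetilde O(n\varepsilon^{-1})$ edges.

The outside tools are a constant-factor approximate Cholesky factorization and a concentration bound for randomly signed sums of matrices.

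## 1 Introduction

The effective resistance between two vertices is the energy of a unit electrical current between them. Spielman and Srivastava [SS11] estimated $t$ such resistances to accuracy $\varepsilon$ in time $\widetilde O((m+t)\varepsilon^{-2})$. Durfee et al. [DKP+17] reduced this to $\widetilde O(m+(n+t)\varepsilon^{-2})$ by recursive vertex elimination. The main algorithmic result of Chu et al. [CGP+18, Theorem 3.8] improves the dependence on $\varepsilon$, with running time

$$m^{1+o(1)}+(n+t)\,n^{o(1)}\varepsilon^{-1.5}.\tag{1}$$

Their proof keeps the eliminated graphs sparse with *graphical spectral sketches*, which are random graphs that preserve the Laplacian quadratic form of any one fixed vector. The sketches combine expander decompositions with short cycle decompositions. The cliques created by elimination are too dense to write down, so they are split into bicliques by weight, size and degree, and then passed through a recursive, implicit expander decomposition.

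Parts of this proof have since been simplified. Liu, Sachdeva and Yu [LSY19] and Parter and Yogev [PY19] gave much simpler algorithms for finding short cycles. Jambulapati et al. [JSS+25] built sketches without short cycles, using expander decompositions and electrical routing. Direct resistance estimators are known for expanders [LS23, DKS23]. For general graphs, every proof of (1) that we know of retains the implicit decomposition from [CGP+18, Section 7]. This leaves two questions.

1. Are expander decompositions needed to construct spectral sketches?
2. Can the cliques created by elimination be sampled directly, one at a time?

### 1.1 Our Contributions

We prove (1) without partitioning the graph into clusters or cycles.

1. We replace expander decomposition with a bound on $\operatorname{tr}P^2$, where $P$ is a random walk matrix (Lemma 4.1). Sketching then amounts to tossing a coin for each eligible edge, and ignoring the tosses that would move a degree too far.
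2. The same lemma lets us sample each elimination clique with one random permutation. This removes the bucketing and the implicit decomposition. It also lowers the exponent from $3/2$ to $4/3$, and makes the overhead polylogarithmic.

To our knowledge, Lemma 4.1, its two uses, and the exponent $4/3$ are new. The following ideas are borrowed, though we prove the versions we need.

- The recursion on query pairs is from [DKP+17].
- The use of degree-preserving sketches in that recursion, the sampling of bicliques by matchings, and the second-order treatment of inverses are from [CGP+18]. The cancellation of diagonal terms in a sketch goes back to [ACK+16, JS18].
- Our elimination step is a damped form of the squaring step of [PS14, KLP+16]; see also [PSo22].
- Lemma 5.2 is a variant of the stationary walk of Liu, Sah and Sawhney [LSS22]. A Metropolis version on a cube appears in the work of Altschuler and Tikhomirov [AT26].

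**Organization.** Section 2 fixes notation and states the outside tools. Section 3 states the results and explains the approach. Sections 4, 5 and 6 treat averaging, sketching and elimination, and Section 7 combines them. Appendix A handles arbitrary weights.

## 2 Preliminaries

Graphs are undirected with positive weights. We always merge parallel edges and discard loops. The input graph has $n$ vertices, where $n$ exceeds a large constant. An intermediate graph has $N\le n$ vertices and $M$ edges.

The notation $\widetilde O$ hides powers of $\log n$. *With high probability* means with probability $1-n^{-c}$ for any desired constant $c$. We write $r\approx_\varepsilon r'$ for $e^{-\varepsilon}r\le r'\le e^{\varepsilon}r$. Running times count operations on real numbers, including uniform and Gaussian draws. Fix $T=\Theta(\log n)$ large enough that $(7/8)^T\le n^{-41}$.

Let $\chi_u$ be the indicator vector of $u$, and let $\chi_{uv}=\chi_u-\chi_v$. A graph $G$ has weighted degrees $d_u$, Laplacian $L=\sum_e w_e\chi_e\chi_e^\top$, and energy $\mathcal E(x)=x^\top Lx$. Primes denote the same objects for a graph $G'$, and $\Delta=L'-L$.

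For $h\perp\ker L$, put $\|h\|_{L^+}^2=h^\top L^+h$. If $(f_i)$ is an $L$-orthonormal basis of a complement of $\ker L$, then

$$\langle h,x\rangle^2\le\|h\|_{L^+}^2\,\mathcal E(x),\qquad \|h\|_{L^+}^2=\sum_i\langle h,f_i\rangle^2.\tag{2}$$

The effective resistance is $R(a,b)=\|\chi_{ab}\|_{L^+}^2$. By (2), $\sum_e w_eR(e)=\sum_i\mathcal E(f_i)\le N$. We mostly work with the effective conductance

$$\kappa(a,b)=1/R(a,b)=\min\{\mathcal E(x):x_a=1,\ x_b=0\},$$

which is zero for a disconnected pair. A minimizer is called a *potential* for $(a,b)$. It satisfies $(Lx)_v=0$ for $v\notin\{a,b\}$, and can be taken in $[0,1]^V$. Using the potential of a subgraph as a test vector in $G$ gives the following.

**Fact 2.1.** Deleting edges of total weight $\omega$ changes each effective conductance by at most $\omega$.

**Lemma 2.2.** Suppose $L'\succeq L/2$ and $\ker L\subseteq\ker L'$. If $x$ is a potential for a pair in $G$, then the conductances of that pair satisfy

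$$|\kappa'-\kappa|\le|x^\top\Delta x|+2\|\Delta x\|_{L^+}^2.$$

*Proof.* Testing with $x$ gives $\kappa'\le\kappa+x^\top\Delta x$. Every other test vector is $x+h$ with $h$ vanishing on the pair, so $h^\top Lx=0$. Hence

$$\mathcal E'(x+h)\ge\kappa+x^\top\Delta x+2h^\top\Delta x+\tfrac12\mathcal E(h)\ge\kappa+x^\top\Delta x-2\|\Delta x\|_{L^+}^2,$$

where the last step uses (2). ∎

We use two published results.

**Fact 2.3** ([Tro12, Theorem 4.1]). Let $X_e$ be symmetric $N\times N$ matrices and let $g_e$ be independent uniform signs. Then

$$\Pr\Big[\big\|\textstyle\sum_e g_eX_e\big\|\ge r\Big]\le 2N\exp\Big(-\frac{r^2}{2\|\sum_eX_e^2\|}\Big).$$

**Fact 2.4** ([KS16, Theorem 3.1], applied to each component). In expected time $\widetilde O(M+N)$ one can compute a sparse factorization $Z=U\Lambda U^\top$ such that $L/2\preceq Z\preceq3L/2$ with high probability. Here $\Lambda$ is diagonal, and $U$ is unit triangular up to a permutation.

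As in [SS11], this gives norm estimates. For a standard Gaussian vector $g$ and $h\perp\ker L$, the Gaussian $h^\top U^{-\top}\Lambda^{+/2}g$ has variance $h^\top Z^+h$. The mean of $O(\log n)$ squared samples, times a constant, is therefore an *overestimate* of $\|h\|_{L^+}^2$ with high probability. By this we mean an upper bound that is tight within a constant factor. If a matrix with rows orthogonal to $\ker L$ can be applied in time $O(M+N)$, we get overestimates for all its rows in expected time $\widetilde O(M+N)$.

Our algorithms request polynomially many such estimates. In the analysis we replace any incorrect estimate by the exact value, and condition on the estimates before using them. With high probability, no replacement occurs.

## 3 Overview

### 3.1 Graphical Spectral Sketches

To sparsify a graph, we multiply each weight $w_e$ by $1+\xi_e$, where $\xi_e\in\{-1,0,1\}$ has mean zero. The energy of $x$ changes by $\sum\xi_{uv}w_{uv}(x_u-x_v)^2$. In an unweighted $r$-regular graph, we would like the relative change to be about $1/r$.

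Write $x=y+z$, where $y_u$ is the average of $x$ over the neighbors of $u$. The remainder satisfies $\sum_u d_uz_u^2\le2\mathcal E(x)$ in every graph. Earlier proofs obtain an inequality of this kind from expansion, and it is enough to control $z$ when degrees are nearly preserved.

For $y$, let $\sigma_e$ be the largest fraction of $\mathcal E(x)$ that $y$ can place on the edge $e$, over all $x$. These fractions sum to at most $\operatorname{tr}P^2=n/r$. Thus most edges have $\sigma_e=O(1/r^2)$, and sampling only those edges gives relative error $O(1/r)$. This recovers the sketches of [CGP+18, Theorem 3.6], in nearly-linear time as in [JSS+25].

**Theorem 3.1.** Let $G$ have polynomially bounded weights, and let $\varepsilon\in(0,1]$. In expected time $\widetilde O(m+n)$ one can sample a reweighted subgraph $G'$ with the following guarantee. For each fixed $x$, with high probability, $G'$ has $\widetilde O(n/\varepsilon)$ edges,

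$$x^\top L'x\approx_\varepsilon x^\top Lx,\qquad\text{and}\qquad x^\top L'^+x\approx_\varepsilon x^\top L^+x.$$

In particular, $G'$ preserves all effective resistances to accuracy $\varepsilon$ with high probability.

### 3.2 Estimating Effective Resistances

Gaussian elimination replaces the star at a vertex with a clique on its neighbors. We replace one quarter of the star, at many unqueried vertices simultaneously. This preserves the potentials of the queried pairs and shrinks the weighted degree of each such vertex by a factor of $3/4$. After $O(\log n)$ rounds, these vertices can be deleted.

Each clique must be sampled. Lemma 4.1, with a parameter $\mu$, sets aside $\widetilde O(1/\mu)$ edges at a typical vertex. We write out the clique on those edges exactly, at cost $\widetilde O(\mu^{-2})$. The rest of the clique needs about $\mu\varepsilon^{-2}$ samples. Taking $\mu\approx\varepsilon^{2/3}$ gives our main theorem, which implies (1).

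**Theorem 3.2.** There is an algorithm that takes an undirected graph with $n$ vertices, $m$ edges and arbitrary positive weights, a list of $t$ vertex pairs, and $\varepsilon\in(0,1]$. It runs in time

$$\widetilde O\big(m+(n+t)\varepsilon^{-4/3}\big),$$

and with high probability returns $\widetilde R(a,b)\approx_\varepsilon R(a,b)$ for every listed pair.

**Assumptions in Sections 4–6.** The ratio of the largest to the smallest weight in an input graph is at most $2^{\operatorname{polylog}n}$. The error parameter $\delta$ satisfies $n^{-3}\le\delta\le\log^{-2}n$.

## 4 One Step of Averaging

This section proves the lemma on which both sampling routines rest.

**Lemma 4.1.** Given $G$ and $\mu\in(0,1)$, one can find in expected time $\widetilde O(M+N)$ a subgraph $H$, called the *core*, and numbers $\sigma_e\ge0$ for its edges, with the following properties. Here $d^H$ denotes weighted degrees in $H$.

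1. All but $\widetilde O(N/\mu)$ edges of $G$ lie in $H$. Each edge $e$ of $H$ has $w_e\le\mu d_u^H$ at both endpoints $u$.
2. $\sum_e\sigma_e=O(\mu N)$.
3. Every $x$ can be written as $y+z$, where

$$\sum_u d_u^Hz_u^2\le2\mathcal E(x),\qquad w_{uv}(y_u-y_v)^2\le\sigma_{uv}\,\mathcal E(x)\quad\text{for all }uv\in H.$$

*Proof.* Start with $H=G$. While some edge $e$ has an endpoint $u$ with $w_e>\mu d_u^H$, remove $e$ and charge it to $u$. Each charge multiplies $d_u^H$ by less than $1-\mu$, so $u$ is charged at most $1+\mu^{-1}\ln(Nw_{\max}/w_{\min})$ times. This proves Part 1. The process takes $\widetilde O(M+N)$ time if we sort the edges at each vertex and retest its heaviest edge whenever its degree drops.

On the non-isolated vertices of $H$, let $P_{uv}=w_{uv}/d_u^H$ be the random walk matrix of $H$, and put $y=Px$. On the other vertices put $y=x$. By convexity, $z=x-y$ satisfies

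$$d_u^Hz_u^2\le\sum_{v:\,uv\in H}w_{uv}(x_u-x_v)^2.$$

Summing over $u$ gives the first inequality of Part 3.

For $e\in H$, the vector $h_e=\sqrt{w_e}\,P^\top\chi_e$ is orthogonal to $\ker L_H$, since $P$ fixes vectors that are constant on components. The matrix with rows $h_e^\top$ can be applied in linear time. So we can compute overestimates $\sigma_e$ of $\|h_e\|_{L_H^+}^2$. The second inequality of Part 3 now follows from (2) and $\mathcal E_H\le\mathcal E$.

Finally, let $D=\operatorname{diag}(d^H)$. The matrix $P$ has a $D$-orthogonal eigenbasis $f_i$ with real eigenvalues $\nu_i$. Since $L_H=D(I-P)$, the $f_i$ with $\nu_i=1$ span its kernel, and the others can be scaled to be $L_H$-orthonormal. By (2),

$$\sum_{e\in H}\|h_e\|_{L_H^+}^2=\sum_{\nu_i\ne1}\mathcal E_H(Pf_i)=\sum_{\nu_i\ne1}\nu_i^2\le\operatorname{tr}P^2=\sum_{u,v}P_{uv}P_{vu}\le\mu N.$$

The last step holds because $P$ has entries at most $\mu$ and row sums $1$. This proves Part 2. ∎

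## 5 Graphical Spectral Sketches

We analyze one round of sparsification, and obtain Theorem 3.1 by repeating it.

> **Algorithm 1: SketchOnce$(G,\delta)$**
>
> 1. Compute $H$ and $\sigma$ by Lemma 4.1 with $\mu=\delta$. Let $A=\{e\in H:\sigma_e\le\delta^2\}$.
> 2. Independently draw a uniform sign $g_e$ for each $e\in A$, and a uniform counter $c_u\in I_u=[-\delta d_u^H,\delta d_u^H]$ for each vertex touched by $A$.
> 3. For each $e=uv\in A$ in turn, test whether $c_u+g_ew_e\in I_u$ and $c_v+g_ew_e\in I_v$.
>    - If so, add $g_ew_e$ to both counters, set $\xi_e=g_e$, and negate $g_e$.
>    - Otherwise set $\xi_e=0$.
> 4. Multiply the weight of each $e\in A$ by $1+\xi_e$, and return the resulting graph $G'$.

**Lemma 5.1.** SketchOnce runs in expected time $\widetilde O(M+N)$. It multiplies each weight by $0$, $1$ or $2$, and $\mathbb E L'=L$. Moreover:

1. $\mathbb E(M'-M_0)_+\le\frac78(M-M_0)_+$ for a fixed bound $M_0=\widetilde O(N/\delta)$.
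2. For each fixed $x$, with high probability $|x^\top\Delta x|=O(\delta\log n)\,\mathcal E(x)$.
3. With high probability, $\rho=\|L^{+/2}\Delta L^{+/2}\|$ satisfies $\rho^2=O(\delta\log n)$.
4. For each vertex pair, $\mathbb E|\kappa'-\kappa|=O(\delta\log n)\,\kappa$.

*Proof of Theorem 3.1, assuming Lemma 5.1.* If $\varepsilon\le1/n$, return $G$. Otherwise apply SketchOnce $T$ times with $\delta=\varepsilon/\log^5n$. Part 1 and Markov's inequality bound the number of edges, and Part 2 bounds the error in the quadratic form.

In each call, $\rho\le1/2$ with high probability. In that case the kernel is unchanged and

$$L'^+=L^+-L^+\Delta L^++L^+\Delta L'^+\Delta L^+.$$

The last term lies between $0$ and $2\rho^2L^+$. Applying Part 2 to $L^+x$ shows that the inverse form changes by a factor $1\pm O(\delta\log n)$ per call. ∎

The counters make the $\xi_e$ dependent. The next lemma shows that concentration bounds for independent signs still apply.

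**Lemma 5.2.** In Algorithm 1:

1. $\big|\sum_{e\in A,\,e\ni u}\xi_ew_e\big|\le2\delta d_u^H$ for every $u$.
2. $\xi=(g-g')/2$, where each of $g$ and $g'$ is uniform on $\{\pm1\}^A$.
3. $\Pr[\xi_e=1]=\Pr[\xi_e=-1]\ge1/8$ for every $e\in A$.

*Proof.* The sum in Part 1 is the total change in $c_u$, which stays in $I_u$.

Processing an edge is a map on the state $(c,g)$. It is its own inverse, since an accepted move is undone by the negated sign and a rejected move changes nothing. It is also a piecewise translation. It therefore preserves the uniform distribution, and the state is uniform at all times.

Part 2 follows by taking $g$ and $g'$ to be the initial and final signs. Uniformity also shows that each probability in Part 3 equals $\frac12\prod_{u\in e}\big(1-\frac{w_e}{2\delta d_u^H}\big)$, which is at least $1/8$. ∎

*Proof of Lemma 5.1.* The running time follows from Lemma 4.1, and $\mathbb EL'=L$ follows from Lemma 5.2.

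*Part 1.* By Lemma 4.1, $\widetilde O(N/\delta)$ edges lie outside $H$, and $O(N/\delta)$ edges have $\sigma_e>\delta^2$. Let $M_0$ bound their total. If $M>M_0$, fix $M-M_0$ edges of $A$. Each survives with probability at most $7/8$, and $(M'-M_0)_+$ is at most the number of survivors.

*Part 2.* Write $x=y+z$ as in Lemma 4.1, and abbreviate $\mathcal E=\mathcal E(x)$. For $uv\in A$,

$$w_{uv}(x_u-x_v)^2=w_{uv}(z_u^2+z_v^2)+\alpha_{uv}+\beta_{uv},$$

where $\alpha_{uv}=-2w_{uv}z_uz_v$ and $\beta_{uv}=w_{uv}(y_u-y_v)\langle\chi_{uv},x+z\rangle$. By Lemma 5.2(1), the first terms contribute at most $2\delta\sum_ud_u^Hz_u^2\le4\delta\mathcal E$ to $|x^\top\Delta x|$.

Since there are no parallel edges,

$$\|\alpha\|^2\le4\delta^2\sum_{uv\in A}(d_u^Hz_u^2)(d_v^Hz_v^2)\le2\delta^2\Big(\sum_ud_u^Hz_u^2\Big)^2\le8\delta^2\mathcal E^2.$$

Also $\mathcal E_H(z)\le2\sum_ud_u^Hz_u^2\le4\mathcal E$. As $\sigma_e\le\delta^2$ on $A$, we get

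$$\|\beta\|^2\le\delta^2\mathcal E\cdot\mathcal E_H(x+z)\le9\delta^2\mathcal E^2.$$

Apply the scalar case of Fact 2.3 separately to $g$ and $g'$. It gives $|\langle\xi,\alpha+\beta\rangle|=O(\delta\sqrt{\log n})\,\mathcal E$ with high probability.

*Part 3.* For every $x$ and every $uv\in A$, the same decomposition gives

$$w_{uv}(x_u-x_v)^2\le4\delta(d_u^Hz_u^2+d_v^Hz_v^2)+2\delta^2\mathcal E\le10\delta\mathcal E.$$

So $X_e=w_eL^{+/2}\chi_e\chi_e^\top L^{+/2}$ has norm at most $10\delta$, and $\sum_{e\in A}X_e^2\preceq10\delta\sum_{e\in A}X_e\preceq10\delta I$. Again apply Fact 2.3 to $g$ and $g'$.

*Part 4.* We have $\|\Delta x\|_{L^+}^2\le\rho^2\mathcal E(x)$. Thus Lemma 2.2 and Parts 2 and 3 give $|\kappa'-\kappa|=O(\delta\log n)\kappa$, except with probability $n^{-3}\le\delta$. In all cases $0\preceq L'\preceq2L$, so $|\kappa'-\kappa|\le\kappa$. ∎

## 6 Partial Elimination

The routine of this section lowers the degrees outside a set $C$ while nearly preserving conductances within $C$.

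**Lemma 6.1.** PartialEliminate$(G,C,\delta)$, given as Algorithm 2, runs in expected time $\widetilde O(M+N\delta^{-4/3})$. It returns a graph $G'$ on the same vertices and a set $C'\supseteq C$. The set is determined by the input and has size at most $|C|+N/(4T)$. Moreover:

1. The total weight of $G'$ is at most that of $G$.
2. $\mathbb E\,d'_v\le\frac34d_v$ for every $v\notin C'$.
3. $\mathbb E|\kappa'-\kappa|\le2\delta\kappa$ for every pair in $C$.

### 6.1 Sampling a Weighted Biclique

For nonnegative vectors $p,q$ on the vertices, let $K(p,q)$ be the Laplacian with

$$x^\top K(p,q)x=\sum_{u,v}p_uq_v(x_u-x_v)^2.$$

It is symmetric and bilinear in $p$ and $q$. Write $|p|=\sum_up_u$ and $V_p(x)=\min_c\sum_up_u(x_u-c)^2$.

**Lemma 6.2.** Let $s\ge2$ be an integer, and let $p$ and $q$ each have at most $s$ nonzero entries. In expected time $\widetilde O(s)$ one can sample a graph on their supports, of total weight at most $|p||q|$, whose Laplacian $\widetilde K$ has mean $K=K(p,q)$. For all vectors $f$ and $x$,

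$$\mathbb E\big(f^\top(\widetilde K-K)x\big)^2\le\frac{2|p||q|}{s-1}\big(V_p(x)V_q(f)+V_p(f)V_q(x)\big).$$

*Proof.* Assume $p,q\ne0$, as otherwise $K=0$. Lay the entries of $p$ end to end and cut them into $s$ intervals of equal length. This writes $p=p^1+\dots+p^s$ with $|p^i|=|p|/s$ and at most $2s$ nonzero entries in total. Do the same for $q$. For a uniform permutation $\pi$, let

$$\widetilde K=s\sum_{i=1}^sK(p^i,q^{\pi(i)}).$$

Its mean is $K$, its total weight is at most $|p||q|$, and its expected number of edges is at most $(2s)^2/s$.

With $fx$ denoting the entrywise product,

$$f^\top Kx=|q|\langle p,fx\rangle+|p|\langle q,fx\rangle-\langle p,x\rangle\langle q,f\rangle-\langle p,f\rangle\langle q,x\rangle.$$

The first two terms are the same for $\widetilde K$. So $f^\top(\widetilde K-K)x=-Y(x,f)-Y(f,x)$, where

$$Y(x,f)=s\sum_i\langle p^i,x\rangle\langle q^{\pi(i)},f\rangle-\langle p,x\rangle\langle q,f\rangle.$$

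Adding a constant to $x$ or to $f$ does not change $Y(x,f)$. We may therefore assume that $\alpha_i=\langle p^i,x\rangle$ and $\beta_i=\langle q^i,f\rangle$ both sum to zero. Cauchy–Schwarz then gives $\|\alpha\|^2\le|p|V_p(x)/s$ and $\|\beta\|^2\le|q|V_q(f)/s$.

Also $\mathbb E\beta_{\pi(i)}^2=\|\beta\|^2/s$, and $\mathbb E\beta_{\pi(i)}\beta_{\pi(j)}=-\|\beta\|^2/(s(s-1))$ for $i\ne j$. This gives the classical variance formula for a permutation sum:

$$\mathbb E\,Y(x,f)^2=\frac{s^2\|\alpha\|^2\|\beta\|^2}{s-1}\le\frac{|p||q|}{s-1}V_p(x)V_q(f).$$

Exchange $x$ and $f$ to bound the other term, and use $(Y_1+Y_2)^2\le2Y_1^2+2Y_2^2$. ∎

### 6.2 From Stars to Cliques

Let $S_v$ be the Laplacian of the edges at $v$, and let $\mathcal E_v(x)=x^\top S_vx$. Note that $\sum_vS_v=2L$.

> **Algorithm 2: PartialEliminate$(G,C,\delta)$**
>
> 1. Compute $H$ and $\sigma$ by Lemma 4.1 with $\mu=\delta^{2/3}$. For each vertex $v$:
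>    - let $k_v$ be the number of edges at $v$ outside $H$;
>    - let $\lambda_v=\mu+\sum_{e\in H,\,e\ni v}\sigma_e$;
>    - compute an overestimate $\tau_v$ of $\sum_{e\ni v}w_eR(e)$.
> 2. Let $C'=C\cup\{v:k_v>4T\sum_uk_u/N\}$. Let $F$ be the non-isolated vertices outside $C'$.
> 3. For each $v\in F$, let $p^v$ and $o^v$ list the weights of its core and non-core edges, indexed by the other endpoint. Put $q^v=p^v+2o^v$.
> 4. Independently for each $v\in F$, sample $\widetilde K_v$ by Lemma 6.2 for $(p^v,q^v)$ with $s_v=\lceil1+\deg(v)+\tau_v/\delta+\lambda_v/\delta^2\rceil$. Here $\deg(v)$ is the number of edges at $v$.
> 5. Return $C'$ and the graph with Laplacian
> $$L'=L-\frac14\sum_{v\in F}S_v+\sum_{v\in F}\frac{K(o^v,o^v)+\widetilde K_v}{8d_v}.$$

*Proof of Lemma 6.1.* By Markov's inequality, Step 2 adds at most $N/(4T)$ vertices to $C$. Every $v\in F$ has $k_v=\widetilde O(1/\mu)$. So the expected cost of the cliques is

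$$\widetilde O\Big(\sum_{v\in F}(k_v^2+s_v)\Big)=\widetilde O\Big(\frac N{\mu^2}+M+\frac N\delta+\frac{\mu N}{\delta^2}\Big)=\widetilde O(M+N\delta^{-4/3}).$$

Every old edge keeps at least half its weight, and new edges stay within components. Hence $L'$ is a Laplacian that always satisfies the hypotheses of Lemma 2.2.

*Part 1.* A vertex $v\in F$ removes weight $d_v/4$ and adds weight at most $(|o^v|^2+|p^v||q^v|)/(8d_v)=d_v/8$.

*Part 2.* By bilinearity, $K(o^v,o^v)+\mathbb E\widetilde K_v=K(p^v+o^v,p^v+o^v)$. The quadratic form of this matrix is

$$\sum_{u,u'}w_{uv}w_{u'v}\big((x_u-x_v)-(x_{u'}-x_v)\big)^2=2d_v\mathcal E_v(x)-2(Lx)_v^2.$$

Therefore

$$\mathbb EL'=L-\sum_{v\in F}\frac{L\chi_v\chi_v^\top L}{4d_v}.\tag{3}$$

The diagonal entry at $v\in F$ is at most $d_v-d_v/4$, and isolated vertices stay isolated.

*Part 3.* Let $x$ be a potential for a pair in $C$, so $\mathcal E(x)=\kappa$. Since $Lx$ vanishes on $F$, equation (3) gives $\mathbb E\Delta x=0$. Thus

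$$\Delta x=\sum_{v\in F}\frac{(\widetilde K_v-\mathbb E\widetilde K_v)x}{8d_v}$$

is a sum of independent mean-zero vectors. We have $|p^v||q^v|\le d_v^2$. Centering at the value at $v$ shows that $V_{p^v}\le\mathcal E_v$ and $V_{q^v}\le2\mathcal E_v$. So Lemma 6.2 gives, for every $f$,

$$\mathbb E(f^\top\Delta x)^2\le\sum_{v\in F}\frac{V_{p^v}(x)\,\mathcal E_v(f)+V_{p^v}(f)\,\mathcal E_v(x)}{16(s_v-1)}.\tag{4}$$

Write $x=y+z$ as in Lemma 4.1. Centering at $y_v$ gives a second bound,

$$V_{p^v}(x)\le2\sum_{u:\,uv\in H}w_{uv}\big(z_u^2+(y_u-y_v)^2\big)\le4\lambda_v\kappa.$$

Take $f=x$ in (4), and use $s_v-1\ge\lambda_v/\delta^2$:

$$\mathbb E(x^\top\Delta x)^2\le\frac{\delta^2\kappa}2\sum_v\mathcal E_v(x)=\delta^2\kappa^2.$$

Next, sum (4) over an $L$-orthonormal basis $(f_i)$. By (2), $\sum_i\mathcal E_v(f_i)=\sum_{e\ni v}w_eR(e)\le\tau_v$. Using $V_{p^v}\le\mathcal E_v$ and $s_v-1\ge\tau_v/\delta$, we get

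$$\mathbb E\|\Delta x\|_{L^+}^2\le\frac\delta8\sum_v\mathcal E_v(x)=\frac{\delta\kappa}4.$$

Lemma 2.2 now gives $\mathbb E|\kappa'-\kappa|\le\delta\kappa+\delta\kappa/2$. ∎

## 7 Computing Effective Resistances

We now prove the main theorem for polynomially bounded weights. Appendix A deduces the general case.

**Theorem 7.1.** Let $G$ have $N\le n$ vertices, $M$ edges, weights at least $1$, and total weight at most $n^{32}$. Given $\varepsilon\in[n^{-2},1]$ and $t\le n^2$ connected pairs of distinct vertices, one can $\varepsilon$-approximate all their resistances with high probability in time $\widetilde O(M+(N+t)\varepsilon^{-4/3})$.

Set $\delta=\varepsilon/\log^5n$. By repeating pairs, assume that the list $Q$ of pairs has length $t\ge N$, and that $t$ is a power of two.

> **Algorithm 3: Estimate$(G,Q)$**
>
> 1. If $Q$ has one pair, compute its conductance in $G$ exactly and stop.
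> 2. Otherwise, do the following for each half $Q'$ of $Q$, on a fresh copy of $G$.
>    1. Let $C$ be the set of endpoints of the pairs in $Q'$.
>    2. Repeat $T$ times:
>       - set $(G,C)\leftarrow$ PartialEliminate$(G,C,\delta)$;
>       - delete all edges of weight less than $n^{-10}$;
>       - apply $G\leftarrow$ SketchOnce$(G,\delta)$, $T$ times in succession.
>    3. Call Estimate$(G[C],Q')$, where $G[C]$ is the induced subgraph.

*Proof of Theorem 7.1.* Along one branch of the recursion, the graph is modified $J=O(T^2\log t)=O(\log^3n)$ times.

*Weights.* Each modification at most doubles the total weight, and does not increase it in expectation. Every input to Algorithms 1 and 2 has weights at least $n^{-10}$. Its weight ratio is therefore at most $2^Jn^{42}$, as Sections 4–6 require.

*Running time.* A call with $k$ pairs has at most $4k$ vertices. This holds at the root. For a child with $k/2$ pairs, the set $C$ starts with at most $k$ vertices and gains at most $T\cdot4k/(4T)=k$ more.

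By Lemma 5.1(1), each round of a call with $k$ pairs ends with $\widetilde O(k/\delta)$ edges in expectation. So a non-root call takes expected time $\widetilde O(k\delta^{-4/3})$, excluding its children. The root takes an additional $\widetilde O(M)$. Summing over the $O(\log n)$ levels gives expected time $\widetilde O(M+t\delta^{-4/3})$.

*Error.* Fix a pair, and let $\kappa_0,\dots,\kappa_J$ be its conductances along its branch. The pair is joined by a path with weights at least $1$, so $\kappa_0\ge1/n$. There are three kinds of modification.

1. A call to Algorithm 1 or 2 has conditional expected error $O(\delta\log n)\kappa_j$, by Lemmas 5.1 and 6.1.
2. Deleting light edges has error at most $n^{-8}$, by Fact 2.1.
3. Restricting to $C$ has error at most $\sum_{v\notin C}d_v$, by Fact 2.1. Each round multiplies the expectation of this sum by at most $3/4$, because of Lemma 6.1(2) and because SketchOnce is unbiased. Its final expectation is at most $(3/4)^T\cdot2n^{32}\le n^{-8}$.

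Let $e_j=\mathbb E|\kappa_j-\kappa_0|$. Since $n^{-8}\le\delta\kappa_0$ and $\mathbb E\kappa_j\le\kappa_0+e_j$, all three cases give

$$e_{j+1}\le e_j+\gamma(\kappa_0+e_j),\qquad\gamma=O(\delta\log n).$$

As $\gamma J=O(\varepsilon/\log n)$, we obtain $e_J\le((1+\gamma)^J-1)\kappa_0\le\varepsilon\kappa_0/20$. By Markov's inequality, $|\kappa_J-\kappa_0|\le\varepsilon\kappa_0/2$ with probability at least $9/10$. In that case $\kappa_J\approx_\varepsilon\kappa_0$.

*Amplification.* Stop a run if it exceeds ten times the bound on its expected time, and return arbitrary values. Each pair still receives a correct estimate with probability at least $3/4$, even allowing for incorrect norm estimates. Take the median of $O(\log n)$ independent runs for each pair, and return its reciprocal. A Chernoff bound and a union bound over the pairs finish the proof. ∎

## A Reduction to Polynomially Bounded Weights

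We use the standard device of contracting very heavy edges and deleting very light ones; compare [CKP+17, Appendix F].

*Proof of Theorem 3.2.* Treat components separately, and discard repeated and trivial pairs. If $\varepsilon<2n^{-2}$, compute $L^+$ exactly in time $O(n^3)=O(n\varepsilon^{-4/3})$.

Otherwise compute a maximum-weight spanning tree. For each pair, find the least weight $\beta$ on its tree path; this takes $\widetilde O(n+t)$ time in total. The path shows that $\kappa\ge\beta/n$. Removing its lightest edge from the tree defines a cut whose edges all have weight at most $\beta$, so $\kappa\le n^2\beta$.

Let $B=n^{10}$, and give the pair *level* $j$ if $B^j\le\beta<B^{j+1}$. For each level that occurs, form $G_j$ by deleting edges lighter than $B^{j-1}$, contracting edges of weight at least $B^{j+2}$, and discarding isolated vertices. The two vertices of a level-$j$ pair remain distinct and connected. Their resistance changes very little:

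- By Fact 2.1, deletion lowers $\kappa$ by at most $n^2B^{j-1}\le n^{-7}\kappa$.
- Contraction lowers $R$ by at most $n/B^{j+2}\le n^{-7}R$. To see this, take the unit electrical flow in the contracted graph. It is acyclic, so at most one unit passes through each vertex. Extend it along a spanning tree of heavy edges inside each contracted set. This uses fewer than $n$ edges, each carrying at most one unit. The claim follows because $R$ is the least energy of a unit flow.

Each edge appears in at most three of the graphs $G_j$. The tree edges with weights in $[B^{j-1},B^{j+2})$ span every component of $G_j$, so $G_j$ has at most twice as many vertices as there are such edges. The graphs therefore have at most $3m$ edges and $6n$ vertices in total. One union–find sweep through the edges, in decreasing order of weight, builds them all in time $\widetilde O(m+n)$.

After division by $B^{j-1}$, the weights of $G_j$ are at least $1$ and sum to at most $n^2B^3=n^{32}$. Apply Theorem 7.1 with error $\varepsilon/2$ to each $G_j$ and its level-$j$ pairs, and undo the scaling. The total error is at most $\varepsilon/2+O(n^{-7})\le\varepsilon$, and the total time is $\widetilde O(m+(n+t)\varepsilon^{-4/3})$. ∎
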